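\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\let\div=\relax \DeclareMathOperator{\div}{div}
\let\Re=\relax \DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Koch--Tataru theorem with bounded measurable viscosity}
\author{Claude}
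\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Navier--Stokes equations in $\R^n$, $n\le4$, are globally well-posed for small data in $BMO^{-1}$ when the viscosity is an arbitrary bounded, measurable, elliptic tensor depending on position. The same holds for complex parabolic systems with a quadratic nonlinearity in divergence form. Both statements fail in every dimension $n\ge5$. We also allow time-dependent coefficients under a Carleson condition. For short times it follows from a square Dini condition at $t=0$, and we show that the latter is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Koch and Tataru \cite{KT} proved that the incompressible Navier--Stokes equations in $\R^n$ have a global solution for every divergence-free datum that is small in $BMO^{-1}$. Auscher and Frey \cite{AF} recast the proof in terms of tent spaces. They extended the theorem to the model $\partial_tu-\div(A\nabla u)=\div f(u^2)$, where $u$ is scalar and $A=A(x)$ is real, bounded, measurable and elliptic. This model has no pressure, and its semigroup has Gaussian kernel bounds. They also indicate, without proof, that complex coefficients and systems without pressure could be reached when $n\le4$ \cite[Section 5.1]{AF}.

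The system behind the model is
\begin{equation}\tag{NSE}\label{NSE}
\partial_tu-\div(A\nabla u)+\div(u\otimes u)+\nabla\Pi=0,\qquad \div u=0,
\end{equation}
with a rough viscosity tensor $A$. Here no kernel bounds are available, and the pressure limits the off-diagonal decay to a polynomial rate. The linear theory was begun by Tolksdorf \cite{T1,T2}, who names \cite{AF} among the motivations. Haardt and Tolksdorf \cite{HT} then proved the Kato square root estimate for the associated Stokes operator, and Haardt \cite{Ha} obtained $L^p$ bounds in the same range as for elliptic systems. In the absence of pressure, Auscher and Bechtel \cite{AB} treat rough reaction--diffusion equations with critical Besov data, and Hou \cite{Ho} treats linear non-autonomous problems in tent spaces. We know of no earlier result for \eqref{NSE} with rough viscosity and $BMO^{-1}$ data.

We prove the Koch--Tataru theorem for \eqref{NSE} in dimensions $2$, $3$ and $4$, with no assumption on $A(x)$ beyond boundedness and ellipticity (Theorem \ref{main}). The proof covers systems without pressure as well. Under a hypothesis on the semigroup it works in all dimensions, and this includes the equations of \cite{KT} and \cite{AF}. The coefficients may also depend on time, through a perturbation satisfying a Carleson condition of the type used for elliptic equations in \cite{FKP}.

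It is natural to ask whether the theorem holds in all dimensions, or for all time-dependent coefficients. Both answers are negative. For each $n\ge5$ it fails already for small multiples of one test function (Theorem \ref{dim}). For $n\le4$, a bound $|A(t,x)-A(0,x)|\le\omega(t)$ ensures local well-posedness if $\int_0^1\omega(t)^2\,dt/t<\infty$, and it permits norm inflation whenever this integral diverges (Corollary \ref{cor} and Theorem \ref{time}).

We take from \cite{AF} the splitting of the Duhamel term into three parts, with a resolvent replacing one of the semigroups, and the averaging in time that improves local integrability. Their Hardy space argument is replaced by an $L^2$ argument. Its main ingredient is that multiplication by the square root of a Poisson kernel commutes with the Stokes resolvent up to a lower order term. This transfers global $L^2$ inequalities to Carleson boxes, despite the pressure.

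\section{Well-posedness with rough viscosity}

\subsection{The equations}
For $u$ with values in $\C^m$, we write $\nabla u=(\partial_ju_i)\in\C^{m\times n}$, and we take divergences row by row. In the \emph{incompressible case}, $m=n\ge2$ and $\Pb$ is the Leray projection. In the \emph{unconstrained case}, $m,n\ge1$ and $\Pb=I$. Consider
\begin{equation}\label{eq}
\partial_tu=\Pb\div\big((A(x)+E(t,x))\nabla u+f(u)\big),\qquad u(0)=u_0.
\end{equation}
Here $A$ and $E$ are measurable with values in the linear maps of $\C^{m\times n}$, and $f:\C^m\to\C^{m\times n}$. We assume that for some $\kappa\in(0,1)$,
\begin{gather}
\Re\langle A(x)\xi,\xi\rangle\ge\kappa|\xi|^2,\qquad |A(x)\xi|\le\kappa^{-1}|\xi|,\label{ell}\\
f(0)=0,\qquad |f(u)-f(v)|\le\kappa^{-1}(|u|+|v|)|u-v|.\label{quad}
\end{gather}
The choice $f(u)=-u\otimes u$ gives \eqref{NSE}. The usual stress $\nu(x)(\nabla u+\nabla u^T)$, with $\nu$ bounded and $\nu\ge\nu_0>0$, is covered by $A\xi=\nu_0\xi+(\nu-\nu_0)(\xi+\xi^T)$, because $\div(\nabla u^T)=0$.

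Let $L^2_\sigma=\Pb L^2$, and let $L=-\Pb\div A\nabla$ be the operator on $L^2_\sigma$ with form domain $V=L^2_\sigma\cap W^{1,2}$. By the Lax--Milgram lemma there is a sector $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\vartheta\}$, with $\vartheta>\pi/2$, on which $z=(\lambda+L)^{-1}\Pb(g+\div F)$ satisfies
\begin{equation}\label{LM}
|\lambda|^{1/2}\|z\|_2+\|\nabla z\|_2\lesssim|\lambda|^{-1/2}\|g\|_2+\|F\|_2 .
\end{equation}
With $\Gamma_t$ the boundary of $\Sigma\setminus B(0,1/t)$, oriented upwards, set
\begin{equation}\label{cauchy}
R_\lambda=(\lambda+L)^{-1}\Pb\div,\qquad K_t=e^{-tL}\Pb\div=\frac1{2\pi i}\int_{\Gamma_t}e^{t\lambda}R_\lambda\,d\lambda .
\end{equation}
These operators will be extended to the space $\calH=L^2((1+|y|)^{-n-1}dy)$, which contains $BMO$. For $u_0=\div b$ with $b\in BMO$, the integral form of \eqref{eq} is
\begin{equation}\label{mild}
u(t)=K_tb+\calA\big(f(u)+E\nabla u\big)(t),\qquad \calA F(t)=\lim_{\eta\to0}\int_\eta^tK_{t-s}F(s)\,ds .
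\end{equation}
The term $K_tb$ depends only on $u_0$, by Lemma \ref{data}.

\subsection{The path space and main results}
For $\tau>0$ and $x\in\R^n$, let
\[
\phi_{\tau,x}(y)=\tau^{-n/4}\Big(1+\frac{|y-x|^2}{\tau}\Big)^{-\frac{n+1}4},\qquad \|g\|_{\tau,x}=\|\phi_{\tau,x}g\|_2 .
\]
Each of these is a norm for $\calH$. Up to a constant, $\|g\|_{\tau,x}^2$ equals $P_{\sqrt\tau}*|g|^2(x)$, where $P$ is the Poisson kernel. We write $N_qg(t,x)=(\fint_{B(x,\sqrt t)}|g|^q)^{1/q}$. If $g$ depends on time, $N_qg(t,x)$ means $N_q(g(t))(t,x)$.

\begin{Def}
Let $T\in(0,\infty]$. Let $p\ge2$ with $2p>n$, put $\beta=\frac12+\frac n{4p}<1$, and fix $r\in[p,\infty)$ with $1/r<1-\beta$. With suprema over $x\in\R^n$ and $0<\tau<T$, define
\begin{align*}
\|F\|_{T^{\infty,k}}&=\sup\Big(\int_0^\tau\!\!\fint_{B(x,\sqrt\tau)}|F|^k\,dy\,dt\Big)^{1/k},\qquad k=1,2,\\
\|F\|_{Z_T}&=\sup\,\tau\Big(\fint_{\tau/2}^\tau N_pF(t,x)^r\,dt\Big)^{1/r},\\
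\|b\|_{BMO_T}&=\sup\,\inf_{c}\|b-c\|_{\tau,x}\qquad(c\text{ constant}).
\end{align*}
The path spaces $\calE_T$, $\calE_T^\sharp$ and the space of forces $Y_T$ consist of the functions on $(0,T)\times\R^n$ for which the following norms are finite:
\begin{align*}
\|u\|_{\calE_T}&=\|t^{1/2}N_{2p}u\|_\infty+\|N_{2p}u\|_{T^{\infty,2}}+\|t^{1/2}\nabla u\|_{T^{\infty,2}},\\
\|u\|_{\calE_T^\sharp}&=\|u\|_{\calE_T}+\|\nabla u\|_{Z_T},\\
\|F\|_{Y_T}&=\|N_2F\|_{T^{\infty,1}}+\|t^{1/2}N_pF\|_{T^{\infty,2}}+\|F\|_{Z_T}.
\end{align*}
Finally, let $E^*(t,x)$ be the essential supremum of $|E|$ on the part of $(t/2,2t)\times B(x,2\sqrt t)$ lying below time $T$, and put
\[
\|E\|_{\calC_T}=\|E\|_\infty+\|t^{-1/2}E^*\|_{T^{\infty,2}}.
\]
\end{Def}

The quantity $\|b\|_{BMO_\infty}$ is Garsia's equivalent norm on $BMO$. Hence $\|b\|_{BMO_T}\lesssim\|b\|_{BMO}$. Moreover $\|b\|_{BMO_T}\to0$ as $T\to0$ if $b\in VMO$, the closure in $BMO$ of the bounded uniformly continuous functions.

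In high dimensions we use the hypothesis
\begin{equation}\tag{H$_p$}\label{H}
N_{2p}(e^{-tL}g)(t,x)\lesssim\|g\|_{t,x}\qquad(g\in L^2_\sigma,\ t>0,\ x\in\R^n).
\end{equation}
It holds for all $p$ if the semigroup has Gaussian kernel bounds. This is so when $A=I$, and when $m=1$ and $A$ is real \cite{Ar}.

\begin{Theorem}\label{main}
Let $n\le4$. There are exponents $p>2$ and $r$, and constants $\eps,C>0$, all depending only on $n,m,\kappa$, with the following property. Let $T\in(0,\infty]$ and $u_0=\div b$ with $b\in BMO$, and assume $\div u_0=0$ in the incompressible case. If
\[
\|b\|_{BMO_T}\le\eps\qquad\text{and}\qquad\|E\|_{\calC_T}\le\eps,
\]
then \eqref{mild} has a unique solution with $\|u\|_{\calE_T^\sharp}\le C\eps$. It satisfies $\|u\|_{\calE^\sharp_T}\le C\|b\|_{BMO_T}$ and depends Lipschitz continuously on $b$. It is a weak solution of \eqref{eq}, and $u(t)\to u_0$ in $\calS'$ as $t\to0$. If $T=\infty$, then $\sup_t\|u(t)\|_{BMO^{-1}}\lesssim\|b\|_{BMO}$.

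If $E=0$, the same holds with $\calE_T$ in place of $\calE_T^\sharp$. It then holds in every dimension, provided that \eqref{H} is true for some $p\ge2$ with $2p>n$. In that case the constants also depend on $p$ and on the constant in \eqref{H}.
\end{Theorem}

\begin{Cor}\label{cor}
Let $2\le n\le4$ and let $A$ satisfy \eqref{ell}.

(i) The system \eqref{NSE} is globally well-posed for divergence-free data that are small in $BMO^{-1}$.

(ii) Suppose $|E(t,x)|\le\omega(t)$, where $\omega$ is nondecreasing and $\int_0^1\omega(t)^2\,dt/t<\infty$. Then \eqref{NSE} with viscosity $A+E$ is locally well-posed for divergence-free data that are small in $BMO^{-1}$, or that lie in $\div(VMO)$ and have arbitrary size.
\end{Cor}

Part (i) is the case $E=0$, $T=\infty$. For (ii), note that $\|E\|_{\calC_T}\le\omega(T)+(\int_0^{2T}\omega^2\,dt/t)^{1/2}$, which tends to $0$ with $T$.

The next two results, proved in Section \ref{sec:sharp}, show that the conditions on $n$ and on $\omega$ cannot be relaxed.

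\begin{Theorem}\label{dim}
Let $n\ge5$. There are a real tensor $A(x)$ satisfying \eqref{ell} and a real divergence-free field $v_0\in C_c^\infty(\R^n)$ with the following properties.

(i) The free evolution $v(t)=e^{-tL}v_0$ is the same in the incompressible and unconstrained cases, and $v(t)\notin L^4_\loc$ for every $t>0$.

(ii) For no interval $I\subset(0,\infty)$, bounded tensor $A'$ and distribution $\Pi$ does the equation
\[
\partial_tw-\div(A'\nabla w)+\nabla\Pi=-\div(v\otimes v)
\]
have a solution with $w,\nabla w\in L^2_\loc(I\times\R^n)$.

(iii) For no $p\ge2$ and $T>0$ does the integral form of \eqref{NSE} have solutions $u^\eps$ with data $\eps v_0$ and $\|u^\eps\|_{\calE_T}=O(\eps)$ as $\eps\to0$.
\end{Theorem}

By (ii), the second Picard iterate for \eqref{NSE} is not a weak solution of its own equation, so a change of path space cannot restore Theorem \ref{main}. Without pressure the failure is stronger. Consider the system
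\[
\partial_tu=\div(A\nabla u),\qquad\partial_tw=\Delta w-\div(u\otimes u)
\]
with data $(\eps v_0,0)$, $\eps\neq0$. Its integral form forces $u=\eps v$, so by (ii) it has no solution with locally square integrable gradient on any time interval.

\begin{Theorem}\label{time}
Let $\omega:(0,\infty)\to[0,\infty)$ be nondecreasing with $\int_0^1\omega(t)^2\,dt/t=\infty$. There are a real function $a(t,x_1)$, $2\pi$-periodic in $x_1$, with $|a-1|\le\min(\omega(t),\frac12)$, and real trigonometric polynomials $w_0^\ell\to0$ in $BMO^{-1}(\R)$, such that the periodic energy solutions of
\[
\partial_tw^\ell=\partial_1(a\,\partial_1w^\ell),\qquad w^\ell(0)=w_0^\ell,
\]
satisfy $\|w^\ell\|_{L^2((0,T)\times(0,2\pi))}\to\infty$ for every $T>0$. For each $n\ge2$, the shear flows $w^\ell(t,x_1)e_2$ solve \eqref{NSE} with viscosity $a$ and zero pressure.
\end{Theorem}

\subsection{The linear estimates}
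Theorem \ref{main} rests on the following linear result.

\begin{Theorem}\label{lin}
Let $b\in BMO$ and $u(t)=K_tb+\calA F(t)$. In every dimension,
\begin{equation}\label{carl}
\|u\|_{T^{\infty,2}}\lesssim\|b\|_{BMO_T}+\|N_2F\|_{T^{\infty,1}}+\|t^{1/2}F\|_{T^{\infty,2}}.
\end{equation}
Let $\calN=\|b\|_{BMO_T}+\|F\|_{Y_T}<\infty$, and assume \eqref{H}. Then $\|u\|_{\calE_T}\lesssim\calN$, the function $u$ is a weak solution of $\partial_tu=\Pb\div(A\nabla u+F)$, and $u(t)\to\Pb\div b$ in $\calS'$ as $t\to0$. If $T=\infty$, then $\|u(t)\|_{BMO^{-1}}\lesssim\calN$. If $n\le4$ and $p$ is the exponent of Proposition \ref{meyers}, then also $\|\nabla u\|_{Z_T}\lesssim\calN$.
\end{Theorem}

We state the tools here and prove them in Section \ref{sec:tech}. Let $[\phi,S]F=\phi SF-S(\phi F)$, and let $\calM F=\nabla\calA F$ be the maximal regularity operator.

\begin{Prop}\label{weighted}
Let $\phi=\phi_{\tau,x}$, $g\in L^2_\sigma$ and $F\in L^2$.

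(i) If $\lambda\in\Sigma$, $|\lambda|\tau\ge1$ and $u=(\lambda+L)^{-1}g+R_\lambda F$, then
\begin{align}
|\lambda|^{1/2}\|u\|_{\tau,x}+\|\nabla u\|_{\tau,x}&\lesssim|\lambda|^{-1/2}\|g\|_{\tau,x}+\|F\|_{\tau,x},\label{res}\\
|\lambda|^{1/2}\|[\phi,R_\lambda]F\|_2+\|[\phi,\nabla R_\lambda]F\|_2&\lesssim(|\lambda|\tau)^{-1/2}\|F\|_{\tau,x}.\label{comm}
\end{align}

(ii) If $0<t\le\tau$, $k\in\{0,1\}$ and $u=e^{-tL}g+K_tF$, then
\begin{equation}\label{sg}
\|\partial_t^ku\|_{\tau,x}+t^{1/2}\|\nabla\partial_t^ku\|_{\tau,x}\lesssim t^{-k}\big(\|g\|_{\tau,x}+t^{-1/2}\|F\|_{\tau,x}\big).
\end{equation}

(iii) One has
\begin{equation}\label{kato}
\int_0^\tau\|K_tF\|_{\tau,x}^2\,dt\lesssim\|F\|_{\tau,x}^2 .
\end{equation}

(iv) For $1<q<\infty$ and functions $F$ on $(0,\tau)\times\R^n$,
\begin{equation}\label{mr}
\|\phi\calM F\|_{L^q(0,\tau;L^2)}\lesssim\|\phi F\|_{L^q(0,\tau;L^2)}.
\end{equation}
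\end{Prop}

By density, $R_\lambda$ and $K_t$ extend to $\calH$, and $e^{-tL}$ extends to the closure $\calH_\sigma$ of $L^2_\sigma$ in $\calH$. All three take values in $\calH_\sigma$. The estimates above, the hypothesis \eqref{H} and the identity $e^{-sL}K_t=K_{s+t}$ remain valid for the extensions.

\begin{Prop}\label{meyers}
Let $n\le4$. There is $p>2$, depending only on $n,m,\kappa$, such that \eqref{H} holds,
\begin{equation}\label{grad}
N_p(\nabla e^{-tL}g)(t,x)\lesssim t^{-1/2}\|g\|_{t,x},
\end{equation}
and, for $p\le r<\infty$,
\begin{equation}\label{mrp}
\|\calM F\|_{L^r(0,\tau;L^p(B(x,\sqrt\tau)))}\lesssim\sup_y\|F\|_{L^r(0,\tau;L^p(B(y,\sqrt\tau)))}.
\end{equation}
\end{Prop}

\begin{Lemma}\label{embed}
Let $\tau<T$ and $h\in L^2(\R^n)$. If $N_2g(s,y)\lesssim\|h\|_{s,y}$ on $(0,\tau)\times\R^n$, then
\[
\int_0^\tau\!\!\int_{\R^n}\phi_{\tau,x}|F||g|\,dy\,ds\lesssim\|N_2F\|_{T^{\infty,1}}\|h\|_2 .
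\]
\end{Lemma}

\begin{Lemma}\label{data}
The operator $\Pb\div$ extends continuously from $\calH$ to $\calS'$. Let $b\in\calH$. If $\div\div b=0$ in the incompressible case, then $\Pb\div b=\div b$. If $\div b=0$, then $K_tb=0$ for all $t>0$.
\end{Lemma}

The weight $\phi_{\tau,x}$ changes by a bounded factor when $\tau$ is doubled or $x$ is moved by $\sqrt\tau$. We use this freely, together with the following facts, valid for $0<t\le\tau$:
\begin{equation}\label{avg}
\fint_{B(x,\sqrt\tau)}\|g\|_{t,y}^2\,dy\lesssim\|g\|_{\tau,x}^2\simeq\|N_2g(t,\cdot)\|_{\tau,x}^2,\qquad
\|F\|_{T^{\infty,2}}^2\simeq\sup_{x,\,\tau<T}\int_0^\tau\|F(s)\|_{\tau,x}^2\,ds .
\end{equation}
They follow, in order, from $P_a*P_b=P_{a+b}$, from Fubini's theorem, and from covering $\R^n$ by balls of radius $\sqrt\tau$.

\subsection{Proof of Theorems \ref{lin} and \ref{main}}\mbox{}

\smallskip\noindent
\textbf{Step 1} (Meaning of the Duhamel term). Assume that the right-hand side of \eqref{carl} is finite. Lemma \ref{embed} with $g=h$ gives, by duality,
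\begin{equation}\label{prim}
\Big\|\int_0^\tau|F(s)|\,ds\Big\|_{\tau,x}\lesssim\|N_2F\|_{T^{\infty,1}}.
\end{equation}
For $s<t/2$, \eqref{sg} shows that $K_{t-s}-K_t$ has norm $O(st^{-3/2})$ for $\|\cdot\|_{\tau,x}$. Together with \eqref{prim}, this shows that $\int_\eta^{t/2}K_{t-s}F(s)\,ds$ converges in $\calH$ as $\eta\to0$. The integral over $(t/2,t)$ converges absolutely for almost every $t$. It does so for every $t$ if $F\in Y_T$, since $r>2$. Thus $\calA F$ is well defined.

\smallskip\noindent
\textbf{Step 2} (The Carleson estimate). Fix $x$ and $\tau<T$, and let $\phi=\phi_{\tau,x}$. For a constant $c$ we have $K_tb=K_t(b-c)$ by Lemma \ref{data}. Hence \eqref{kato} gives the bound for the free evolution.

For the Duhamel term we may assume, by Step 1 and Fatou's lemma, that $F$ vanishes for small times. Put $U_s=I+A\nabla R_{1/s}$. The resolvent equation gives $\Pb\div U_s=s^{-1}R_{1/s}$, so that
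\begin{equation}\label{KU}
K_tU_s=s^{-1}e^{-tL}R_{1/s},\qquad K_t-K_tU_s=Le^{-tL}R_{1/s}.
\end{equation}
With $G=\int_0^\tau U_sF(s)\,ds$, we split, for $t<\tau$,
\begin{equation}\label{split}
\calA F(t)=K_tG+\int_0^t(K_{t-s}-K_tU_s)F(s)\,ds-\int_t^\tau K_tU_sF(s)\,ds .
\end{equation}

\smallskip\noindent
\textbf{Step 2(i)} (The two integrals). By \eqref{res} and \eqref{sg}, the operators in \eqref{KU} have norms $O(s^{-1/2})$ and $O(s^{1/2}/t)$ for $\|\cdot\|_{\tau,x}$. We use the second bound, together with the bound on $K_{t-s}-K_t$, when $s<t/2$. We use the first bound when $s>t/2$, together with $\|K_{t-s}\|\lesssim(t-s)^{-1/2}$ if $s<t$. This yields
\[
\|\calA F(t)-K_tG\|_{\tau,x}\lesssim\int_0^\tau k(t,s)\,s^{1/2}\|F(s)\|_{\tau,x}\,ds,\qquad
k(t,s)=\frac1{t+s}+\frac{\one_{t/2<s<t}}{\sqrt{s(t-s)}}.
\]
The kernel $k$ is homogeneous of degree $-1$ and $\int_0^\infty k(1,s)s^{-1/2}ds<\infty$. By Schur's test it defines a bounded operator on $L^2(0,\infty)$. So the two integrals in \eqref{split} contribute $O(\|s^{1/2}F\|_{T^{\infty,2}})$.

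\smallskip\noindent
\textbf{Step 2(ii)} (The singular term). By \eqref{kato}, it suffices to bound $\|G\|_{\tau,x}$. Write
\[
\phi G=\int_0^\tau U_s(\phi F(s))\,ds+\int_0^\tau[\phi,U_s]F(s)\,ds .
\]
By \eqref{comm} and the Cauchy--Schwarz inequality, the second term has $L^2$ norm
\[
\lesssim\int_0^\tau(s/\tau)^{1/2}\|F(s)\|_{\tau,x}\,ds\lesssim\|s^{1/2}F\|_{T^{\infty,2}}.
\]
Test the first term against $h\in L^2$. We have $U_s^*=I+\nabla(s^{-1}+L^*)^{-1}\Pb\div A^*$, and $A^*$ also satisfies \eqref{ell}. So \eqref{res} gives $N_2(U_s^*h)(s,y)\lesssim\|h\|_{s,y}$. Lemma \ref{embed} with $g=U_s^*h$ bounds the pairing by $C\|N_2F\|_{T^{\infty,1}}\|h\|_2$. This proves \eqref{carl}.

\smallskip\noindent
\textbf{Step 3} (Local integrability). Assume \eqref{H}. We claim that for $0<h\le\tau$ and $\tau/8<s<\tau$,
\begin{equation}\label{hyper}
N_{2p}(K_hF(s))(\tau,x)\lesssim\tau^{-1/2}(\tau/h)^\beta\,\Phi(s),\qquad\Phi(s):=\|N_pF(s,\cdot)\|_{\tau,x}.
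\end{equation}
Since $K_h=e^{-hL/2}K_{h/2}$, \eqref{H} and \eqref{sg} give $N_{2p}(K_hF(s))(h,y)\lesssim h^{-1/2}\|F(s)\|_{h,y}$. By Fubini's theorem, the left-hand side of \eqref{hyper} is therefore
\[
\lesssim h^{-1/2}\Big(\fint_{B(x,2\sqrt\tau)}\big(P_{\sqrt h}*|F(s)|^2\big)^p\Big)^{1/2p}.
\]
For the part of $F(s)$ inside $B'=B(x,4\sqrt\tau)$, use that convolution with $P_{\sqrt h}$ maps $L^{p/2}$ to $L^p$ with norm $Ch^{-n/2p}$. This gives the bound $h^{-1/2}(\tau/h)^{n/4p}(\fint_{B'}|F(s)|^p)^{1/p}$. For the part outside $B'$, the kernel is dominated by $CP_{\sqrt\tau}(x-\cdot)$, which gives $h^{-1/2}\|F(s)\|_{\tau,x}$. By \eqref{avg}, $\|F(s)\|_{\tau,x}\lesssim\Phi(s)$. Covering $B'$ by boundedly many balls of radius $\sqrt s/2$ shows that $(\fint_{B'}|F(s)|^p)^{1/p}\lesssim\Phi(s)$ too. The claim follows.

Now let $\tau<T$, and choose $\sigma\in(\tau/8,\tau/4)$ with $\|u(\sigma)\|_{\tau,x}^2\le\fint_{\tau/8}^{\tau/4}\|u(s)\|_{\tau,x}^2\,ds$. By \eqref{carl}, $\|u(\sigma)\|_{\tau,x}\lesssim\tau^{-1/2}\calN$. For $t>\sigma$ we have
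\begin{equation}\label{restart}
u(t)=e^{-(t-\sigma)L}u(\sigma)+\int_\sigma^tK_{t-s}F(s)\,ds .
\end{equation}
Thus, for $\tau/2\le t\le\tau$,
\begin{equation}\label{point}
N_{2p}u(t,x)\lesssim\|u(\sigma)\|_{\tau,x}+\tau^{\beta-1/2}\int_{\tau/8}^t(t-s)^{-\beta}\Phi(s)\,ds .
\end{equation}
Minkowski's inequality gives $(\fint_{\tau/8}^\tau\Phi^r)^{1/r}\lesssim\tau^{-1}\|F\|_{Z_T}$. As $\beta r'<1$, H\"older's inequality in \eqref{point} yields $\|t^{1/2}N_{2p}u\|_\infty\lesssim\calN$.

Next apply Young's inequality in \eqref{point}, and apply \eqref{sg} and \eqref{mr} with $q=2$ to the gradient of \eqref{restart}. We obtain
\[
\int_{\tau/2}^\tau\big(N_{2p}u(t,x)^2+tN_2(\nabla u)(t,x)^2\big)dt\lesssim\int_{\tau/8}^\tau\big(\|u(s)\|_{\tau,x}^2+s\|N_pF(s,\cdot)\|_{\tau,x}^2\big)ds .
\]
Given $x_0$ and $\tau_0<T$, average this over $x\in B(x_0,\sqrt{\tau_0})$ and sum over $\tau=2^{-j}\tau_0$, $j\ge0$. By \eqref{avg} and \eqref{carl}, the result is $\lesssim\calN^2$. Hence $\|u\|_{\calE_T}\lesssim\calN$.

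If $n\le4$ and $p$ is as in Proposition \ref{meyers}, apply \eqref{grad} to the first term of \eqref{restart}, and \eqref{mrp} to $\one_{(\sigma,\tau)}F$. This gives $\|\nabla u\|_{Z_T}\lesssim\calN$.

\smallskip\noindent
\textbf{Step 4} (The equation and the initial value). In \eqref{restart}, approximate $u(\sigma)$ in $\calH$ by elements of $L^2_\sigma$. Approximate $F$ in $L^2(\sigma,\tau;\calH)$ by square integrable functions. The corresponding energy solutions and their gradients converge to $u$ and $\nabla u$ in $L^2_\loc((\sigma,\tau];\calH)$, by \eqref{sg} and \eqref{mr}. By Lemma \ref{data} we may pass to the limit in the equation. In the incompressible case $\div u=0$, and \eqref{press} below provides a locally square integrable pressure.

Since $\lambda R_\lambda=\Pb\div(I+A\nabla R_\lambda)$, we have $K_t=\Pb\div W_t$ with
\[
W_t=I+\frac1{2\pi i}\int_{\Gamma_t}e^{t\lambda}A\nabla R_\lambda\,\frac{d\lambda}\lambda .
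\]
By \eqref{res}, $W_t$ and $t\,\partial_tW_t$ are uniformly bounded for $\|\cdot\|_{\tau,x}$ when $t\le\tau$. Hence $W_{t-s}-W_t=O(s/t)$ for $0<s<t$. It follows that $u(t)=\Pb\div(W_tb+G_t)$, where $G_t=\int_0^tW_{t-s}F(s)\,ds$ satisfies
\begin{equation}\label{Gt}
\|G_t\|_{\tau,x}\lesssim\Big\|\int_0^t|F(s)|\,ds\Big\|_{\tau,x}+\Big(\int_0^ts\|F(s)\|_{\tau,x}^2\,ds\Big)^{1/2}.
\end{equation}
This is $\lesssim\calN$ by \eqref{prim}, and it tends to $0$ with $t$ by dominated convergence. For $b'\in C_c^\infty$, \eqref{LM} gives $\|W_tb'-b'\|_2\lesssim t^{1/2}\|\div b'\|_2$. By density, $W_tb\to b$ in $\calH$. Thus $u(t)\to\Pb\div b$ in $\calS'$.

Let $T=\infty$. By \cite[Theorem 1]{KT}, $\|u(t)\|_{BMO^{-1}}$ is comparable to the $T^{\infty,2}$ norm of $s\mapsto e^{s\Delta}u(t)$. On a Carleson box of height $\tau\ge t$ and centre $x$, subtract a constant from $b$ so that $\|b\|_{\tau,x}\lesssim\calN$. Then use \eqref{kato} for $A=I$, together with \eqref{Gt}. On boxes of height less than $t$, use $\|e^{s\Delta}u(t)\|_\infty\lesssim t^{-1/2}(t/s)^{n/4p}\calN$ and $2p>n$. In both cases the bound is $C\calN$. Theorem \ref{lin} is proved.

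\smallskip\noindent
\textbf{Step 5} (The fixed point). By \eqref{quad}, $N_p(f(u)-f(v))\lesssim(N_{2p}u+N_{2p}v)N_{2p}(u-v)$. Hence
\begin{equation}\label{nonlin}
\|f(u)-f(v)\|_{Y_T}\lesssim(\|u\|_{\calE_T}+\|v\|_{\calE_T})\|u-v\|_{\calE_T}.
\end{equation}
Next, $\|E\nabla u\|_{Z_T}\le\|E\|_\infty\|\nabla u\|_{Z_T}$ and $N_2(E\nabla u)\le(t^{-1/2}E^*)(t^{1/2}N_2\nabla u)$. For each $t\in(\tau/2,\tau)$, the number $E^*(t,x)$ bounds $|E|$ on $(\tau/2,\tau)\times B(x,\sqrt\tau)$. Therefore
\[
\int_{\tau/2}^\tau sN_p(E\nabla u)(s,x)^2\,ds\lesssim\|\nabla u\|_{Z_T}^2\int_{\tau/2}^\tau E^*(t,x)^2\,\frac{dt}t .
\]
Summing over dyadic $\tau$, we conclude that $\|E\nabla u\|_{Y_T}\lesssim\|E\|_{\calC_T}\|u\|_{\calE_T^\sharp}$.

Let $\Psi(u)$ be the right-hand side of \eqref{mild}. Work in $\calE_T^\sharp$, or in $\calE_T$ if $E=0$. By Theorem \ref{lin},
\[
\|\Psi(0)\|\le C_0\|b\|_{BMO_T},\qquad\|\Psi(u)-\Psi(v)\|\le C_0(\|u\|+\|v\|+\|E\|_{\calC_T})\|u-v\|.
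\]
If $C_0(4C_0+1)\eps\le1/2$, then $\Psi$ maps the closed ball of radius $2C_0\eps$ into itself, with Lipschitz constant $1/2$. This gives existence, uniqueness, the bound on $u$ and the Lipschitz dependence. The other assertions of Theorem \ref{main} follow from Theorem \ref{lin} and Lemma \ref{data}. \qed

\section{Technical results}\label{sec:tech}

We begin with a localisation identity. Throughout, $\phi=\phi_{\tau,x}$, so that $|\nabla^k\phi|\lesssim\tau^{-k/2}\phi$ for $k=1,2$.

\begin{Lemma}\label{localise}
Let $u\in V$ satisfy $Lu=g+\Pb\div F$ weakly, with $g\in L^2_\sigma$ and $F\in L^2$. Put $z=\Pb(\phi u)$ and $D=\phi\nabla u-\nabla z$. There is a matrix field $S$ such that $\div S=-g$ and
\begin{equation}\label{Lz}
Lz=\Pb(\phi g-S\nabla\phi)+\Pb\div(\phi F+AD).
\end{equation}
Moreover $\|\phi S\|_2\lesssim\|\phi\nabla u\|_2+\|\phi F\|_2$, and $\|D\|_q\lesssim\tau^{-1/2}\|\phi u\|_q$ for $1<q<\infty$.
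\end{Lemma}

\begin{proof}
For $G\in L^2$ we have $\Pb\div G=\div G-\nabla\Pi$. In the unconstrained case $\Pi=0$. In the incompressible case $\Pi=\Delta^{-1}\div\div G-c$, and we choose the constant $c$ so that $\Pi$ has mean zero on $B(x,\sqrt\tau)$. We claim that
\begin{equation}\label{press}
\|\Pi\|_{\tau,x}\lesssim\|G\|_{\tau,x};
\end{equation}
compare \cite[Lemma 2.1]{T1}. Let $B_k=B(x,2^k\sqrt\tau)$ and $a_k=(\fint_{B_k}|G|^2)^{1/2}$, so that $\|G\|_{\tau,x}^2\simeq\sum_{k\ge0}2^{-k}a_k^2$. The operator $\Delta^{-1}\div\div$ is bounded on $L^2$, and the gradient of its kernel is $O(|y|^{-n-1})$. Splitting $G$ at $B_{k+1}$ shows that the $L^2$ mean oscillation of $\Pi$ on $B_k$ is $\lesssim\sum_{j>k}2^{k-j}a_j$. Telescoping the means gives
\[
2^{-k/2}\Big(\fint_{B_k}|\Pi|^2\Big)^{1/2}\lesssim2^{-k/2}\sum_{j\ge0}\min(1,2^{k-j})a_j=\sum_{j\ge0}2^{-|k-j|/2}\,2^{-j/2}a_j .
\]
Young's inequality on $\ell^2$ proves \eqref{press}.

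Take $G=A\nabla u+F$, and let $S=G-\Pi I$ in the incompressible case and $S=G$ otherwise. Then $\div S=-g$, and $\phi S$ has the stated bound. Test the identity $\div(\phi S)=-\phi g+S\nabla\phi$ against elements of $V$. The term $\nabla(\phi\Pi)$ drops out, and $\phi G=A\nabla z+AD+\phi F$. This gives \eqref{Lz}. Finally,
\[
D=\nabla^2\Delta^{-1}(u\cdot\nabla\phi)-u\otimes\nabla\phi,
\]
where the first term is absent in the unconstrained case. The bound on $D$ follows from the $L^q$ boundedness of the Riesz transforms.
\end{proof}

Decay estimates of the type \eqref{res} were proved in \cite{HT,Ha} by iterating a non-local Caccioppoli inequality. The argument below gives \eqref{res} and the commutator estimate at once.

\begin{proof}[Proof of Proposition \ref{weighted}]
(i) Apply Lemma \ref{localise} with $g-\lambda u$ in place of $g$. Put $\delta=(|\lambda|\tau)^{-1/2}\le1$ and
\[
\tilde u=(\lambda+L)^{-1}\Pb(\phi g)+R_\lambda(\phi F),\qquad M=|\lambda|^{1/2}\|\phi u\|_2+\|\phi\nabla u\|_2+\|\phi F\|_2<\infty .
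\]
By \eqref{Lz}, $(\lambda+L)(z-\tilde u)=\Pb(-S\nabla\phi+\div(AD))$. So \eqref{LM} gives
\begin{equation}\label{e1}
|\lambda|^{1/2}\|z-\tilde u\|_2+\|\phi\nabla u-\nabla\tilde u\|_2\lesssim|\lambda|^{-1/2}\|S\nabla\phi\|_2+\|D\|_2\lesssim\delta M .
\end{equation}
It remains to compare $z$ with $\phi u$ in the incompressible case. Since $\lambda u=g+\div S$, we have $\lambda(\phi u-z)=(I-\Pb)(\phi g+\phi\div S)$. The field $\div S$ is divergence-free, so
\[
\phi\div S=\div(\phi S)-S\nabla\phi,\qquad\div(\phi\div S)=\div(S^T\nabla\phi)-S:\nabla^2\phi .
\]
At frequencies $|\xi|\le\tau^{-1/2}$ use the first identity and $|I-\Pb(\xi)|\le1$. At higher frequencies use the second identity and $I-\Pb=\nabla\Delta^{-1}\div$. Plancherel's theorem gives $\|(I-\Pb)(\phi\div S)\|_2\lesssim\tau^{-1/2}\|\phi S\|_2$. Hence
\begin{equation}\label{e2}
|\lambda|^{1/2}\|\phi u-z\|_2\lesssim|\lambda|^{-1/2}\|\phi g\|_2+\delta M .
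\end{equation}
Combining \eqref{e1} and \eqref{e2} with \eqref{LM} for $\tilde u$, we find
\[
M\lesssim|\lambda|^{-1/2}\|\phi g\|_2+\|\phi F\|_2+\delta M .
\]
If $\delta$ is below a fixed $\delta_0>0$, the last term is absorbed and \eqref{res} follows. If $\delta_0\le\delta\le1$, replace $\tau$ by $4\tau/\delta_0^2$, which changes $\phi$ by a bounded factor. Now \eqref{comm} follows from \eqref{e1}, \eqref{e2} and \eqref{res} with $g=0$.

(ii) On $\Gamma_t$ we have $|\lambda|\tau\ge1$. Insert \eqref{res} into \eqref{cauchy} and into the Cauchy integral for $e^{-tL}$. This gives \eqref{sg}. In the same way \eqref{comm} gives, for $t\le\tau$,
\begin{equation}\label{commK}
\|[\phi,K_t]F\|_2+t^{1/2}\|[\phi,\nabla K_t]F\|_2\lesssim\tau^{-1/2}\|\phi F\|_2 .
\end{equation}

(iii) We use the Kato square root estimate: $(L^*)^{1/2}$ has domain $V$, and $\|(L^*)^{1/2}h\|_2\simeq\|\nabla h\|_2$, with constants depending only on $n,m,\kappa$. It is proved in \cite{AHLMT,AHMT} in the unconstrained case and in \cite[Theorem 1.1]{HT} in the incompressible case. It is elementary if $A$ is self-adjoint. It implies that $K_tF=L^{1/2}e^{-tL}h$, where $h=-(\nabla(L^*)^{-1/2})^*F$ satisfies $\|h\|_2\lesssim\|F\|_2$. The quadratic estimates for maximal accretive operators then give $\int_0^\infty\|K_tF\|_2^2\,dt\lesssim\|F\|_2^2$. Apply this to $\phi F$ and use \eqref{commK}.

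(iv) The energy inequality shows that $\calM$ is bounded on $L^2(L^2)$. We use the following theorem of \cite{BCP}. Suppose that a convolution operator in time is bounded on $L^q(\R;X)$ for one $q\in(1,\infty)$, where $X$ is a Banach space. Suppose that its operator-valued kernel satisfies $\|k(h)\|+|h|\|k'(h)\|\lesssim1/|h|$. Then it is bounded for all $q\in(1,\infty)$.

By \eqref{LM} and \eqref{cauchy}, this applies to $k(h)=\one_{h>0}\nabla K_h$ with $X=L^2$. For $F\in C_c^\infty$ we have $\|\nabla K_hF(s)\|_2\lesssim h^{-1/2}\|\div F(s)\|_2$, which justifies
\[
\phi\calM F(t)=\calM(\phi F)(t)+\int_0^t[\phi,\nabla K_{t-s}]F(s)\,ds .
\]
By \eqref{commK}, the last kernel is $O((\tau(t-s))^{-1/2})$, and its integral over $(0,\tau)$ is bounded. Young's inequality and density give \eqref{mr}.
\end{proof}

The first part of the next proof is Meyers' perturbation argument \cite{Me}. See \cite{Ha} for related $L^p$ bounds on the Stokes semigroup.

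\begin{proof}[Proof of Proposition \ref{meyers}]
Let $\Lambda=\kappa^{-3}$ and $B=I-A/\Lambda$. By \eqref{ell}, $\|B\|_\infty^2\le1-\kappa^4$. Let $\calT$ be either $\Lambda\nabla(1-\Lambda\Delta)^{-1}\Pb\div$ on $\R^n$, or $\Lambda\nabla(\partial_t-\Lambda\Delta)^{-1}\Pb\div$ on $(0,\infty)\times\R^n$. Both are contractions on $L^2$ and are bounded on $L^4$. By the Riesz--Thorin theorem there is $q\in(2,4]$ such that $\calT B$ has norm less than $1$ on both $L^2$ and $L^q$.

In the parabolic case, $(I+\calT B)\calM=\Lambda^{-1}\calT$. So $\calM$ is bounded on $L^q(L^q)$, by a Neumann series. In the elliptic case, let $z\in V$ satisfy $(1+L)z=\Pb(h+\div G)$. Then
\[
(I+\calT B)\nabla z=\nabla(1-\Lambda\Delta)^{-1}\Pb h+\Lambda^{-1}\calT G .
\]
Since $W^{1,2}\subset L^q$ for $n\le4$, we get $\|\nabla z\|_q\lesssim\|h\|_2+\|G\|_q$.

Let $u=e^{-L}g$ and $\phi=\phi_{1,x}$. Apply the last estimate to \eqref{Lz} with $F=0$, and use $\|D\|_q\lesssim\|\phi u\|_q\lesssim\|\phi u\|_{W^{1,2}}$. With \eqref{sg}, this gives
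\[
\|\phi u\|_{W^{1,q}}\lesssim\|\phi u\|_2+\|\phi\nabla u\|_2+\|\phi Lu\|_2\lesssim\|g\|_{1,x}.
\]
For $n\le4$ we have $W^{1,q}\subset L^{2q}$, and the class \eqref{ell} is invariant under dilations. Hence \eqref{H} and \eqref{grad} hold with exponent $q$, and so with every smaller exponent.

In particular, $N_q(\nabla\partial_h^kK_hF)(h,y)\lesssim h^{-1-k}\|F\|_{h,y}$ for $k=0,1$. Taking $L^q$ norms in $y$ gives $\|\nabla\partial_h^kK_h\|_{L^q\to L^q}\lesssim h^{-1-k}$. By \cite{BCP} again, $\calM$ is bounded on $L^r(L^q)$ for all $1<r<\infty$.

Define $p\in(2,q)$ by $\frac1p=\frac45\cdot\frac12+\frac15\cdot\frac1q$. Let $S_0=B(x,\sqrt\tau)$ and $S_j=B(x,2^j\sqrt\tau)\setminus B(x,2^{j-1}\sqrt\tau)$ for $j\ge1$. The operator $\one_{S_0}\calM\one_{S_j}$ has norm $O(1)$ on $L^r(0,\tau;L^q)$. By \eqref{mr}, it has norm $O(2^{-j(n+1)/2})$ on $L^r(0,\tau;L^2)$. By interpolation, its norm on $L^r(0,\tau;L^p)$ is $O(2^{-2j(n+1)/5})$. Since $r\ge p$, a covering and Minkowski's inequality bound the $L^r(0,\tau;L^p(S_j))$ norm of $F$ by $C2^{jn/p}$ times the right-hand side of \eqref{mrp}. As $2(n+1)/5\ge n/2>n/p$, we can sum over $j$.
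\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
Let $M_2h=(M|h|^2)^{1/2}$, where $M$ is the Hardy--Littlewood maximal operator. Then $\|h\|_{s,y}\lesssim M_2h(z)$ whenever $|y-z|<\sqrt s$. Averaging over balls of radius $\sqrt s$ and using the Cauchy--Schwarz inequality, we bound the integral by
\[
C\int_0^\tau\!\!\int_{\R^n}\phi(y)\,N_2F(s,y)\,\|h\|_{s,y}\,dy\,ds .
\]
Tile $\R^n$ by cubes $Q$ of side $\sqrt\tau$, on each of which $\phi$ is essentially constant. The measure $N_2F\,dy\,ds$ on $(0,\tau)\times Q$ is a parabolic Carleson measure of norm $\lesssim\|N_2F\|_{T^{\infty,1}}$. Carleson's embedding theorem gives
\[
\int_0^\tau\!\!\int_QN_2F\,\|h\|_{s,y}\,dy\,ds\lesssim\|N_2F\|_{T^{\infty,1}}\int_{3Q}M_2h .
\]
So it suffices to show that $\int\phi\,M_2h\lesssim\|h\|_2$. By Kolmogorov's inequality, $\int_BM_2h\lesssim|B|^{1/2}\|h\|_2$ for every ball $B$. Hence
\[
\int\phi\,M_2h\lesssim\sum_{j\ge0}2^{-j(n+1)/2}2^{jn/2}\|h\|_2\lesssim\|h\|_2 .\qedhere
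\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{data}]
Let $\varphi\in\calS$. In the incompressible case $\varphi-\Pb\varphi=\nabla\psi$, where $\psi=\Delta^{-1}\div\varphi$ satisfies $|\nabla^k\psi(y)|\lesssim(1+|y|)^{1-n-k}$. So in both cases $|\nabla\Pb\varphi|\lesssim(1+|y|)^{-n-1}$, and $\varphi\mapsto-\int b:\nabla\Pb\varphi$ defines the extension.

If $\div\div b=0$, then $\int b:\nabla^2(\chi(\cdot/R)\psi)=0$ for a smooth cut-off function $\chi$. Dominated convergence as $R\to\infty$ gives $\int b:\nabla^2\psi=0$, that is, $\Pb\div b=\div b$.

Let $R^0_\lambda=(\lambda-\Delta)^{-1}\Pb\div$ be the operator $R_\lambda$ for $A=I$. The identity
\[
R_\lambda b=R_\lambda^0b+R_\lambda\big((A-I)\nabla R_\lambda^0b\big)
\]
holds on $L^2$, and so on $\calH$ by \eqref{res}. If $\div b=0$, then $\Pb\div b=0$ and $R^0_\lambda b=0$. Hence $R_\lambda b=0$, and $K_tb=0$ by \eqref{cauchy}.
\end{proof}

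\section{Two counterexamples}\label{sec:sharp}

\subsection{Proof of Theorem \ref{dim}}
The example is a rotating, divergence-free relative of De Giorgi's unbounded solution \cite{DG}.

\smallskip\noindent
\textbf{Step 1} (The tensor). Put
\[
\gamma=\frac n4,\qquad\alpha=\frac{\gamma(n-2-\gamma)}{n-1},\qquad\rho=|x|,\qquad\theta=\frac x\rho .
\]
Let $J$ be the real antisymmetric matrix with diagonal blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, with the following modification. If $n$ is odd, the last row and column vanish. If $n$ is even, the last block is divided by $\sqrt2$. Then $|J\theta|\le1$, the Hilbert--Schmidt norm satisfies $|J|^2=n-1$, and $J^2=\operatorname{diag}(d_1,\dots,d_n)$ with $d_1\ne d_n$.

The matrices $X_2=J\theta\otimes\theta$ and $X_1=J-X_2$ are orthogonal to each other, with $|X_2|\le1$ and $|X_1|^2\ge n-2$. Define
\[
A(x)\xi=\xi+\frac{\xi:X_1}{|X_1|^2}\big((\alpha-1)X_1+2\gamma X_2\big).
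\]
This tensor is bounded, and $AX_1=\alpha X_1+2\gamma X_2$, $AX_2=X_2$. If $\xi=sX_1+\eta$ with $\eta\perp X_1$, then
\[
\Re\langle A\xi,\xi\rangle\ge\alpha|X_1|^2|s|^2-2\gamma|s||\eta|+|\eta|^2 .
\]
This form is uniformly positive definite if $\alpha(n-2)>\gamma^2$. That condition reads $2n^2-13n+16>0$, which holds for $n\ge5$. So \eqref{ell} holds.

\smallskip\noindent
\textbf{Step 2} (The free evolution). For radial functions $g,c_1,c_2$, the field $gJ\theta$ is divergence-free, and away from the origin
\[
\nabla(gJ\theta)=\frac g\rho X_1+g'X_2,\qquad\div(c_1X_1+c_2X_2)=\Big(c_2'+\frac{n-1}\rho(c_2-c_1)\Big)J\theta .
\]
If $g=\rho^{-\gamma}h$, then $A\nabla(gJ\theta)=c_1X_1+c_2X_2$ with $c_1=\alpha\rho^{-\gamma-1}h$ and $c_2=\rho^{-\gamma}(h'+\gamma h/\rho)$. By the choice of $\alpha$ the zero order terms cancel, and
\begin{equation}\label{conj}
\div A\nabla(\rho^{-\gamma}hJ\theta)=\rho^{-\gamma}\Big(h''+\frac{n-1}\rho h'\Big)J\theta=\rho^{-\gamma}(\Delta h)J\theta .
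\end{equation}
Take a nonzero radial function $h_0\ge0$ in $C_c^\infty(\R^n\setminus\{0\})$, and set
\[
h=e^{t\Delta}h_0,\qquad v=\rho^{-\gamma}hJ\theta,\qquad v_0=v(0).
\]
Since $\gamma+1<n/2$, we have $v(t)\in W^{1,2}$, and \eqref{conj} holds across the origin in the sense of distributions. Also $v\in C^1([0,\infty);L^2)$. Hence $v(t)=e^{-tL}v_0$ for either choice of $\Pb$. Note that $v_0=\div(\psi J)$, where $\psi(\rho)=-\int_\rho^\infty s^{-\gamma}h_0(s)\,ds$ belongs to $C_c^\infty(\R^n)$. Finally $h(t,0)>0$ and $4\gamma=n$, which proves (i).

\smallskip\noindent
\textbf{Step 3} (The second iterate). Suppose that $w$ is as in (ii). Take a nonzero $\zeta\ge0$ in $C_c^\infty(I)$ and put $X=\int\zeta(t)\div(v\otimes v)\,dt$. The equation shows that $X$ is the sum of a gradient and an element of $W^{-1,2}_\loc$. So $\Omega=\partial_nX_1-\partial_1X_n$, where the indices now denote components of $X$, belongs to $W^{-2,2}_\loc$.

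Away from the origin $X=\rho^{-2\gamma-2}\Theta\,J^2x$, where $\Theta=\int\zeta h^2\,dt$ is smooth and radial with $\Theta(0)>0$. As $d_1\ne d_n$, it follows that
\[
\Omega=c\,x_1x_n\,\rho^{-n/2-4}(1+O(\rho))\quad\text{as }\rho\to0,\qquad c\ne0 .
\]
Let $\varphi=x_1x_n\chi(\rho)$, with $\chi\ge0$ smooth, nonzero and supported in $(1,2)$. Put $\varphi_N=\sum_{j=N}^{2N}2^{j(n/2-2)}\varphi(2^jx)$. The terms have disjoint supports in the unit ball, so $\|\varphi_N\|_{W^{2,2}}\lesssim N^{1/2}$. But $|\langle\Omega,\varphi_N\rangle|\simeq N$ for large $N$. This contradiction proves (ii).

\smallskip\noindent
\textbf{Step 4} (The nonlinear problem). Suppose that $u^\eps$ is as in (iii). The estimates \eqref{carl} and \eqref{nonlin} hold in every dimension and for every $p\ge2$. They give $\|u^\eps-\eps v\|_{T^{\infty,2}}=O(\eps^2)$. So $u^\eps/\eps\to v$ in $L^2_\loc$, while $u^\eps/\eps$ is bounded in $L^4_\loc((0,T)\times\R^n)$. This contradicts (i). \qed

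\subsection{Proof of Theorem \ref{time}}
At each scale the coefficient transfers one high frequency to frequency $1$, as the nonlinearity does in \cite{BP}. The construction is also related to the singular parabolic measures of \cite{FK}. We use random phases to remove the interactions between scales.

Write $x=x_1$ and $\chi_\xi(x)=e^{i\xi x}$, and give the circle its normalised measure. For a small absolute constant $\delta>0$ and $j\ge1$, put
\[
t_j=\delta4^{-j},\quad I_j=(t_{j+1},t_j],\quad N_j=2^j,\quad\xi_j=N_j+1,\quad\eps_j=\min(\omega(t_{j+1}),\tfrac12).
\]
Since $\omega$ is monotone, $\sum\eps_j^2=\infty$. On each $I_j$ the coefficient will be either $1$ or $1+\eps_j\cos(N_jx+\theta_j)$, so that $|a-1|\le\min(\omega(t),\frac12)$. We write $w=\partial_x\psi$, where $\partial_t\psi=a\,\partial_x^2\psi$.

\smallskip\noindent
\textbf{Step 1} (One scale). Let $U_j(\theta_j)$ be the propagator of the equation for $\psi$ across $I_j$, with the oscillating coefficient. Periodicity and translation give
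\begin{equation}\label{modes}
U_j(\theta)\chi_\xi=\sum_{l\in\mathbb Z}c_j(\xi,l)\,e^{il\theta}\chi_{\xi+lN_j}.
\end{equation}
By the maximum principle, the solution starting from $\chi_\xi$ differs from $\chi_\xi$ by at most $2\xi^2s$ in $L^\infty$ after time $s$. In particular,
\begin{equation}\label{diag}
|c_j(\xi,0)-1|\le2\xi^2|I_j|.
\end{equation}
Take $\xi=\xi_j$ and $\theta=0$, and note that $\frac34\delta\le\xi_j^2|I_j|\le3\delta$. The Fourier coefficients of the solution satisfy
\[
\frac d{dt}\hat\psi(1)=-\hat\psi(1)-\frac{\eps_j}2\Big(\xi_j^2\,\hat\psi(\xi_j)+(N_j-1)^2\,\hat\psi(1-N_j)\Big).
\]
Throughout $I_j$ we have $\hat\psi(\xi_j)=1+O(\delta)$ and $\hat\psi(1-N_j)=O(\delta)$, and initially $\hat\psi(1)=0$. Hence
\begin{equation}\label{off}
c_j(\xi_j,-1)=-\tfrac12\eps_j\,\xi_j^2|I_j|\,(1+O(\delta)).
\end{equation}

\smallskip\noindent
\textbf{Step 2} (One block of scales). Let $k<k'$ be such that $\sigma=(\sum_{j=k}^{k'}\eps_j^2)^{1/2}>0$. Let $a$ oscillate on $I_k,\dots,I_{k'}$ and equal $1$ at earlier times. Take
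\[
\psi(0)=\sigma^{-1}\sum_{j=k}^{k'}\eps_je^{i\theta_j}\chi_{\xi_j}.
\]
This is a lacunary series whose coefficients have $\ell^2$ norm $1$, so $\|\psi(0)\|_{BMO}\lesssim1$.

Let the phases be independent and uniformly distributed, and consider the evolution of the $j$th term. In \eqref{modes}, averaging over $\theta_i$ keeps only $l=0$ if $i\ne j$, and only $l=-1$ if $i=j$. Therefore
\[
\mathbb E\,\hat\psi(t_k,1)=\sigma^{-1}\sum_{j=k}^{k'}\eps_j\,e^{-\xi_j^2t_{k'+1}}\Big(\prod_{i=j+1}^{k'}c_i(\xi_j,0)\Big)\,c_j(\xi_j,-1)\,\Big(\prod_{i=k}^{j-1}c_i(1,0)\Big).
\]
We have $\xi_j^2t_{j+1}\le\delta$ and $\sum_i|I_i|\le\delta$. By \eqref{diag}, the exponential and the two products are all $1+O(\delta)$, uniformly in $j,k,k'$. Fix $\delta$ small. Then \eqref{off} gives $|\mathbb E\,\hat\psi(t_k,1)|\gtrsim\sigma$. So $|\hat\psi(t_k,1)|\gtrsim\sigma$ for some choice of phases. For given $k$, we can make $\sigma$ as large as we like by increasing $k'$.

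\smallskip\noindent
\textbf{Step 3} (Infinitely many blocks). We choose blocks $[k_\ell,k_\ell']$ inductively, with $k_1=2$ and $k_{\ell+1}\ge k_\ell'+2$, and we set $a=1$ outside them. Given $k_\ell$, choose $k'_\ell$ and the phases as in Step 2, and put $w_0^\ell=\ell^{-1}\partial_x\psi(0)$. Then $\|w_0^\ell\|_{BMO^{-1}}\lesssim1/\ell$.

Let $\tilde w^\ell$ be the solution with datum $w_0^\ell$ for the coefficient made of the first $\ell$ blocks only. On $I_{k_\ell-1}$ this coefficient equals $1$, so the first Fourier mode decays there by at most a factor $e$. Taking $\sigma$ large enough, we obtain
\[
\|\tilde w^\ell\|_{L^2(I_{k_\ell-1};L^2)}\ge\ell+1 .
\]
For any coefficient with values in $[\frac12,\frac32]$, the energy inequality gives $\|w(t)-w_0^\ell\|_2\le t^{1/2}\|\partial_xw_0^\ell\|_2$, and the propagators for $w$ are contractions on $L^2$. So we may take $k_{\ell+1}$ so large that the later blocks change $\tilde w^\ell$ by at most $1$ in $L^\infty(L^2)$.

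For the full coefficient $a$ we then have $\|w^\ell\|_{L^2(I_{k_\ell-1};L^2)}\ge\ell$, and $I_{k_\ell-1}\subset(0,T)$ for large $\ell$. Taking real or imaginary parts gives real data. Finally, $u=w(t,x_1)e_2$ satisfies $\div u=0$, $\div(u\otimes u)=0$ and
\[
\div(a\nabla u)=\div\big(a(\nabla u+\nabla u^T)\big)=\partial_1(a\,\partial_1w)\,e_2 .\qed
\]

\section{Comments}

The first comment concerns the role of the dimension. The Carleson estimate \eqref{carl} holds for all $n$ and all $A$. Only the local integrability \eqref{H}, which is needed to control the product $u\otimes u$, breaks down for $n\ge5$. Theorem \ref{dim} does not exclude weak solutions of \eqref{NSE}. In fact, if $n\ge6$ is even and $J$ is chosen orthogonal, Steps 1 and 2 of its proof are unchanged, and $\div(v\otimes v)$ becomes a gradient. Then $\eps v$ is an exact finite energy solution of \eqref{NSE} for every $\eps$. Its datum is a test function, and it lies outside $L^4_\loc$ at every positive time.

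The second comment is that Corollary \ref{cor}(ii) and Theorem \ref{time} concern the same solutions. Suppose that $A=I$, that $E=a(t,x_1)-1$ is small in $\calC_T$, and that the datum is a small smooth periodic shear flow of mean zero. Then the Picard iterates are shear flows, and they also converge in the energy norm. So the solution given by Theorem \ref{main} is the energy solution.

Finally, we list what is not proved here. As in \cite{KT} and \cite{AF}, uniqueness is obtained for the integral equation in a ball of the path space. The tensor of Theorem \ref{dim} is not symmetric, and we do not know whether Theorem \ref{main} holds for every scalar viscosity $\nu(x)$ when $n\ge5$. Nor do we know whether the Carleson part of $\|E\|_{\calC_T}$ may be large when $\|E\|_\infty$ is small.

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson. \emph{Non-negative solutions of linear parabolic equations.} Ann. Scuola Norm. Sup. Pisa (3), 22:607--694, 1968.

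\bibitem{AB} P.~Auscher and S.~Bechtel. \emph{Non-linear parabolic PDEs with rough coefficients and critical data: existence, uniqueness and regularity of weak solutions.} arXiv:2601.05080, 2026.

\bibitem{AF} P.~Auscher and D.~Frey. \emph{On the well-posedness of parabolic equations of Navier--Stokes type with $BMO^{-1}$ data.} J. Inst. Math. Jussieu, 16(5):947--985, 2017.

\bibitem{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and P.~Tchamitchian. \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$.} Ann. of Math. (2), 156:633--654, 2002.

\bibitem{AHMT} P.~Auscher, S.~Hofmann, A.~McIntosh and P.~Tchamitchian. \emph{The Kato square root problem for higher order elliptic operators and systems on $\R^n$.} J. Evol. Equ., 1:361--385, 2001.

\bibitem{BCP} A.~Benedek, A.-P.~Calder\'on and R.~Panzone. \emph{Convolution operators on Banach space valued functions.} Proc. Nat. Acad. Sci. U.S.A., 48:356--365, 1962.

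\bibitem{BP} J.~Bourgain and N.~Pavlovi\'c. \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D.} J. Funct. Anal., 255:2233--2247, 2008.

\bibitem{DG} E.~De Giorgi. \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico.} Boll. Un. Mat. Ital. (4), 1:135--137, 1968.

\bibitem{FK} E.~B. Fabes and C.~E. Kenig. \emph{Examples of singular parabolic measures and singular transition probability densities.} Duke Math. J., 48:845--856, 1981.

\bibitem{FKP} R.~Fefferman, C.~E. Kenig and J.~Pipher. \emph{The theory of weights and the Dirichlet problem for elliptic equations.} Ann. of Math. (2), 134:65--124, 1991.

\bibitem{Ha} L.~Haardt. \emph{$L^p$-extrapolation via non-local decay estimates: theory and applications to the generalized Stokes operator with rough coefficients.} arXiv:2609.10427, 2026.

\bibitem{HT} L.~Haardt and P.~Tolksdorf. \emph{On Kato's square root property for the generalized Stokes operator.} arXiv:2410.18787, 2024.

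\bibitem{Ho} H.~Hou. \emph{On well-posedness for non-autonomous parabolic Cauchy problems with rough initial data.} arXiv:2505.09387, 2025.

\bibitem{KT} H.~Koch and D.~Tataru. \emph{Well-posedness for the Navier--Stokes equations.} Adv. Math., 157:22--35, 2001.

\bibitem{Me} N.~G. Meyers. \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations.} Ann. Scuola Norm. Sup. Pisa (3), 17:189--206, 1963.

\bibitem{T1} P.~Tolksdorf. \emph{A non-local approach to the generalized Stokes operator with bounded measurable coefficients.} arXiv:2011.13771, 2020.

\bibitem{T2} P.~Tolksdorf. \emph{On off-diagonal decay properties of the generalized Stokes semigroup with bounded measurable coefficients.} arXiv:2103.03226, 2021.

\end{thebibliography}
\end{document}
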